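\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{de}{Definition}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\gp}{\mathbb{P}}
\newcommand{\gz}{\mathbb{Z}}
\newcommand{\gr}{\mathbb{R}}
\newcommand{\gc}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\NE}{\overline{NE}}

\title[Nagata's inequality on curves and pencils]{Nagata's inequality for
points on a curve and for base points of a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Seshadri constant of $r\geq 9$ very general points of
a very general plane curve of degree $e$ is $\min\{e/r,1/\sqrt r\}$. So
Nagata's inequality holds at these points unless the curve itself
violates it. We also prove the inequality for base points of very
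general pencils, and give versions of both results on arbitrary surfaces.
\end{abstract}

\maketitle

\section{Introduction}

How small can the degree of a complex plane curve be, if it has
prescribed multiplicities at $r$ given points? For very general points
the expected answer is given by the Harbourne--Hirschowitz conjecture,
whose asymptotic content is the following statement.

\begin{conj}\label{conj}
On a blow-up of $\gp^2$ at very general points, the only integral curves
of negative self-intersection are the $(-1)$-curves.
\end{conj}

Here and below, a \emph{very general} point of an irreducible variety is
one lying outside a suitable countable union of proper closed subsets.

The conjecture forces many classes of self-intersection zero to be nef,
and hence to lie on the boundary of the Mori cone. Such classes are
usually found by moving the points to a special position. Nagata
\cite{nag} placed $e^2$ points on a curve of degree $e$. Monserrat
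\cite{mon} placed them at the base points of the pencils that integrate
Lins Neto's foliations. Further families appear in \cite{df} and
\cite{cmr}. The best known consequence of Conjecture \ref{conj} is
Nagata's inequality
\begin{equation}\label{nagata}
k\sqrt r\geq m_1+\cdots+m_r
\end{equation}
for a curve of degree $k$ with multiplicities $m_i$ at $r\geq 9$ very
general points. It was recently proved by OpenAI \cite{oai1}, together
with its analogue for many points on any polarized surface \cite{oai2}.
See \cite{tev,bru,ito,lu} for accounts and effective versions.

The two specializations above produce rational classes directly. When
$r$ is not a square, placing the points on a curve has been a source of
approximations to (\ref{nagata}), as in \cite{harb}, and sufficient
conditions for ampleness on the resulting surfaces are given in
\cite{han}. Our aim is to show that the full inequality survives both
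specializations.

The main result, Theorem \ref{plane}, concerns $r\geq 9$ very general
points of a very general curve of degree $e$. For all such $r$ and $e$,
the Seshadri constant of a line at these points is
$$\min\left\{\frac er,\frac1{\sqrt r}\right\}.$$
Thus (\ref{nagata}) holds exactly when $e\geq\sqrt r$, which is the
inequality for the curve itself. For $r\geq e^2$ the formula is
classical. For $r\leq e(e+3)/2$ the points are very general in the plane
and it follows from \cite{oai1}. The range between these two, which
begins with fifteen points on a quartic, is new as far as we know. It
includes families of configurations of codimension about $r/2$.

Theorem \ref{pencil} shows that (\ref{nagata}) also holds for any
$r\geq 9$ of the base points of a very general pencil of degree
$e>\sqrt r+7/3$. For the least such $e$, these configurations depend on
only $r+O(\sqrt r)$ parameters, instead of $2r$. Theorem \ref{surface}
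gives results of both kinds on arbitrary surfaces. We do not prove
Conjecture \ref{conj}. These theorems strengthen Nagata's inequality by
specializing the points, and they give no new nef classes at very
general points of the plane.

Section \ref{s2} recalls the facts we need on the Mori cone and
introduces the parameter spaces. Section \ref{s3} describes a
degeneration to a nodal curve. This degeneration is due to \cite{oai1},
and it was extended to other surfaces in \cite{bru}. We include proofs
because we need the limit exactly in a fixed degree. The new steps are to
follow the curve carrying the points through the degeneration
(Proposition \ref{crit}), and to choose the degeneration arithmetically
so that there is room for this curve (Lemma \ref{arith}). The theorems
are proved in Section \ref{s4}.

\section{The Mori cone and Nagata's inequality}\label{s2}

Let $X$ be a smooth complex projective surface. In the real vector space
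of numerical classes, $\NE(X)$ denotes the closed cone spanned by the
curves. Its interior is the cone of big classes. It contains the cone
$Q(X)$ of classes with non-negative square and non-negative degree on an
ample divisor. A nef class of square zero is not big, so it lies in
$\partial\NE(X)\cap\partial Q(X)$.

Fix a smooth projective surface $S$, an ample divisor $L$ on $S$ and an
integer $r\geq 1$. For a tuple $p=(p_1,\ldots,p_r)$ of distinct points,
let $X_p$ be the blow-up of $S$ at them, with exceptional curves $E_i$.
The Seshadri constant of $L$ at $p$ is the largest $\varepsilon$ such
that $L-\varepsilon\sum E_i$ is nef. Throughout the paper we put
$$d=\sqrt{r/L^2},\qquad D=dL-E_1-\cdots-E_r .$$
Since $D^2=0$, the Seshadri constant is at most $1/d$, with equality if
and only if $D$ is nef. If $S=\gp^2$ and $L$ is a line, the nefness of
$D$ is the inequality (\ref{nagata}).

\begin{lem}\label{nef}
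The class $D$ is nef on $X_p$ if and only if, for all positive integers
$k,m$ with $k<dm$, no non-zero section of $kL$ has multiplicity at least
$m$ at every $p_i$.
\end{lem}

\begin{proof}
The condition is necessary because $D\cdot(kL-m\sum E_i)=r(k/d-m)$.
Conversely, suppose that $D\cdot C<0$ for a curve $C$. For small $s>0$
the class $D-sC$ has positive square and positive product with $L$, so
it is big. Then $D$ is big, and so is $d'L-\sum E_i$ for some rational
$d'<d$. A multiple of this class is effective, contrary to the condition.
\end{proof}

For a very ample divisor $M$ on $S$ we consider two spaces of special
configurations.
\begin{itemize}
\item $\cc(M,r)$ is the space of pairs $(C,p)$, where $C\in|M|$ and the
$p_i$ are distinct smooth points of the divisor $C$.
\item $\cp(M,r)$, for $r\leq M^2$, is the space of triples
$(C_1,C_2,p)$, where $C_1,C_2\in|M|$ and the $p_i$ are distinct points
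at which $C_1$ and $C_2$ are smooth and meet transversally.
\end{itemize}
The divisors may be reducible, and non-reduced away from the points.

\begin{lem}\label{irr}
Both spaces are irreducible. Let $\mathcal Y$ be either of them. Suppose
that, for each pair $(k,m)$ with $k<dm$, there is a point of
$\mathcal Y$ at which no non-zero section of $kL$ has multiplicity at
least $m$ at every $p_i$. Then $D$ is nef at a very general point of
$\mathcal Y$. In particular, this is so if $D$ is nef at one point of
$\mathcal Y$.
\end{lem}

\begin{proof}
The projection $\cc(M,r)\to|M|$ is smooth, so every component dominates
$|M|$. Its general fibre is irreducible by Bertini's theorem. Hence
$\cc(M,r)$ is irreducible.

The projection $\cp(M,r)\to|M|^2$ is \'etale. It is a finite covering
over the dense open set where $C_1$ is smooth and $C_2$ is transversal
to $C_1$. The monodromy group of a general hyperplane section of $C_1$
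is the full symmetric group \cite[Ch.~III, \S1]{acgh}, so this covering
is connected. Hence $\cp(M,r)$ is irreducible.

For fixed $(k,m)$, the existence of a section is a closed condition on
$\mathcal Y$. The remaining assertions follow from Lemma \ref{nef}.
\end{proof}

\section{Families of curves acquiring a node}\label{s3}

Let $a$ be a positive integer. Assume that $aL$ has sections $\gamma$
and $\sigma$ such that $\Gamma=\{\gamma=0\}$ is an integral curve with
an ordinary node $o$, and $\sigma(o)\neq 0$. Choose analytic coordinates
$(x,y)$ centered at $o$ with $\gamma/\sigma=xy$. By fixing a local frame
of $L$, we regard sections of its multiples as functions of $(x,y)$.

Fix a real number $\alpha\in(0,1)$. For real $\tau>0$ and
$(z,w)\in(\gc^*)^2$ put
$$\Phi_\tau(z,w)=\Bigl(\tau^{\alpha}z,\ \
\tau^{-\alpha}z^{-1}\bigl(\tau+\exp(-1/\tau)\,w\bigr)\Bigr).$$
On any relatively compact open subset of $(\gc^*)^2$, and for $\tau$
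small enough, this is an open embedding in the coordinate neighborhood
of $o$. The function $xy-\tau$ pulls back to $\exp(-1/\tau)\,w$.

For integers $k\geq 1$ and $0\leq t\leq k/a$, set
$$\delta_t=a(k-at)L^2,\qquad
n_t=h^0\bigl((k-at)L\bigr)-h^0\bigl((k-at-a)L\bigr).$$
The next statement is a form of the degeneration in \cite{oai1,bru}. The
estimate on the two branches of the node is the one used in
\cite{oai2} and \cite[Prop.~1.8]{lu}.

\begin{pro}\label{limit}
For each $k\geq 1$ there is a space of Laurent polynomials
$$V(k)=\bigoplus_{0\leq t\leq k/a}w^tV_t(k),\qquad
V_t(k)\subset\gc[z,z^{-1}],$$
with the following properties.
\begin{itemize}
\item[(a)] $V_t(k)$ has dimension $n_t$, and its elements have exponents
in the interval $[-\alpha\delta_t,(1-\alpha)\delta_t]$.
\item[(b)] For small $\tau>0$ there are linear isomorphisms
$\iota_\tau:V(k)\to H^0(S,kL)$ such that, for every $f\in V(k)$, the
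functions $\iota_\tau(f)\circ\Phi_\tau$ converge to $f$ as $\tau\to 0$,
uniformly on compact subsets of $(\gc^*)^2$.
\end{itemize}
\end{pro}

\begin{proof}
Fix $t$, and let $U$ be a complement of $\gamma H^0((k-at-a)L)$ in
$H^0((k-at)L)$. It has dimension $n_t$ and restricts injectively to
$\Gamma$.

Take a non-zero $F=\sum_n\tau^nF_n\in U[\tau,\tau^{-1}]$, and let $n(F)$
be the least index with $F_n\neq 0$. The substitution $\tau=xy$ turns
$F$ into $(xy)^{n(F)}F'(x,y)$, where $F'$ is holomorphic and agrees with
$F_{n(F)}$ on both axes. Let $\mu$ and $\nu$ be the orders of $F'(x,0)$
and $F'(0,y)$. Counting the zeros of $F_{n(F)}$ on the normalization of
$\Gamma$ gives $\mu+\nu\leq\delta_t$. If $x$ and $y$ have weights
$\alpha$ and $1-\alpha$, the weighted order $v'$ of $F'$ therefore
satisfies
\begin{equation}\label{branch}
0\leq v'\leq\min\{\alpha\mu,(1-\alpha)\nu\}\leq\alpha(1-\alpha)\delta_t .
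\end{equation}
So each monomial $x^iy^j$ of the initial form of $F'$ has
$i\leq(1-\alpha)\delta_t$ and $j\leq\alpha\delta_t$.

Let $\bar F(z)$ be this initial form evaluated at $(z,z^{-1})$. It is
non-zero, since the weight and $i-j$ determine $(i,j)$, and its
exponents lie in the interval of (a). Put $v(F)=n(F)+v'$ and let $j(F)$
be the least exponent of $\bar F$. Note that $v(F)\in\alpha j(F)+\gz$.
The point $\Phi_\tau(z,w)$ differs from
$(\tau^\alpha z,\tau^{1-\alpha}z^{-1})$, where $xy=\tau$, by less than
any power of $\tau$. Hence
\begin{equation}\label{conv}
\tau^{-v(F)}F(\tau)\circ\Phi_\tau\longrightarrow\bar F(z).
\end{equation}

Now start with a basis of $U$. If two of its elements $F,G$ have
$j(F)=j(G)$, then $v(F)-v(G)$ is an integer. For a suitable $c\in\gc$,
replacing $F$ by $F-c\,\tau^{v(F)-v(G)}G$ increases $(v(F),j(F))$ in the
lexicographic order. Repeat this operation as long as possible. The
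determinant with respect to the original basis remains $1$, so the sum
of the $n(F)$ is at most $0$. By (\ref{branch}), the sum of the $v(F)$
is bounded above. Since $j$ takes finitely many values and
$v\in\alpha j+\gz$, the process stops. We obtain elements
$F_{t,1},\ldots,F_{t,n_t}$ with distinct values of $j$. Define $V_t(k)$
to be the span of the $\bar F_{t,i}$. Then (a) holds.

Let $\iota_\tau$ send $w^t\bar F_{t,i}$ to the section
$$\sigma(o)^{-t}\exp(t/\tau)\,\tau^{-v(F_{t,i})}\,
(\gamma-\tau\sigma)^tF_{t,i}(\tau)$$
of $kL$. The convergence in (b) follows from (\ref{conv}). It implies
that $\iota_\tau$ is injective for small $\tau$, and
$\sum_t n_t=h^0(kL)$.
\end{proof}

By (a), the exponents $(j,t)$ of the monomials $z^jw^t$ occurring in
$V(k)$ lie in $k\Delta$, where $\Delta$ is the triangle with vertices
$$(-\alpha aL^2,0),\qquad((1-\alpha)aL^2,0),\qquad(0,1/a).$$

\begin{de}
{\rm A triple $(u,q,\alpha)$ is \emph{admissible} if $u\geq 1$ and $q$
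are coprime integers, $0<\alpha<1$, and
$$au\leq d,\qquad q+u\alpha a^2L^2=adL^2 .$$
We associate with it the subtorus
$\Lambda=\{w^u=z^q\}=\{(\eta^u,\eta^q)\mid\eta\in\gc^*\}$.}
\end{de}

The following count plays the role of the last interpolation step in
\cite{oai1,oai2}.

\begin{lem}\label{count}
Let $(u,q,\alpha)$ be admissible. If a non-zero $f\in V(k)$ has
multiplicity at least $m$ at $r$ distinct points of $\Lambda$, then
$k\geq dm$.
\end{lem}

\begin{proof}
The triangle $T=d\Delta$ has area $r/2$. Put $c=-u\alpha adL^2$. At the
vertices of $T$, the linear form $\ell(j,t)=uj+qt$ takes the values
$$c,\qquad c+uadL^2,\qquad c+r .$$
As $au\leq d$, the interval $\ell(T)$ has length $r$. The form $\ell$ is
primitive and its kernel in $\gz^2$ is generated by $b=(-q,u)$. From the
area of $T$ we see that its longest chord parallel to $b$ is a translate
of $[0,b]$.

Put $\lambda=k/d$, so that $f$ has exponents in $\lambda T$. Write
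$f=(z^{-q}w^u-1)^nf_1$, with $f_1$ not identically zero on $\Lambda$.
The Newton polygon of $f$ is the sum of that of $f_1$ and the segment
$[0,nb]$. Hence $n\leq\lambda$, and $f_1$ has exponents in
$\lambda T\cap(\lambda T-nb)$. This intersection is homothetic to $T$,
with a ratio that is an affine function of $n\in[0,\lambda]$, equal to
$\lambda$ at $n=0$ and to $0$ at $n=\lambda$. So it is a translate of
$(\lambda-n)T$.

The non-zero Laurent polynomial $f_1(\eta^u,\eta^q)$ thus has exponents
in an interval of length $(\lambda-n)r$. It has at least $(m-n)r$ zeros
in $\gc^*$, counted with multiplicity. Therefore $m\leq\lambda$.
\end{proof}

The points in Lemma \ref{count} need not be general on $\Lambda$, and
the same maps $\Phi_\tau$ serve in all degrees. This allows us to impose
conditions on the points in a second degree $e$.

\begin{pro}\label{crit}
Let $(u,q,\alpha)$ be admissible and let $eL$ be very ample.
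\begin{itemize}
\item[(a)] If some $G\in V(e)$ vanishes, with non-zero differential, at
$r$ distinct points of $\Lambda$, then $D$ is nef at a very general
point of $\cc(eL,r)$.
\item[(b)] If some $G_1,G_2\in V(e)$ vanish, with independent
differentials, at $r$ distinct points of $\Lambda$, then $D$ is nef at a
very general point of $\cp(eL,r)$.
\end{itemize}
\end{pro}

\begin{proof}
Let $P_1,\ldots,P_r$ be the given points. In case (a), Proposition
\ref{limit} and the implicit function theorem give smooth zeros
$P_i(\tau)$ of $\iota_\tau(G)\circ\Phi_\tau$ tending to $P_i$. In case
(b) they give transversal common zeros $P_i(\tau)$ of the two functions
$\iota_\tau(G_j)\circ\Phi_\tau$, again tending to $P_i$. For small
$\tau$ we obtain a point of $\cc(eL,r)$, resp.\ $\cp(eL,r)$, with
$p_i=\Phi_\tau(P_i(\tau))$.

Fix $k,m$ with $k<dm$. Suppose that, along a sequence $\tau\to 0$, there
are non-zero sections $\iota_\tau(f_\tau)$ of $kL$ with multiplicity at
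least $m$ at these points. After scaling and passing to a subsequence,
$f_\tau$ tends to a non-zero $f\in V(k)$. Then
$\iota_\tau(f_\tau)\circ\Phi_\tau$ tends to $f$ locally uniformly, with
all its derivatives. So $f$ has multiplicity at least $m$ at each $P_i$,
which contradicts Lemma \ref{count}. Now apply Lemma \ref{irr}.
\end{proof}

\section{The Mori cone of the special blow-ups}\label{s4}

We shall produce the polynomials of Proposition \ref{crit} in two ways:
their zero sets will either cross $\Lambda$ many times or contain it. We
begin with an arbitrary surface. Every ample divisor has a multiple
satisfying the hypothesis on $L$ below, and the vanishing condition
holds for all large $e$.

\begin{teo}\label{surface}
Let $L$ be a very ample divisor on $S$ such that $|L|$ contains an
integral curve with an ordinary node, and let $g$ be its arithmetic
genus. Let $r\geq L^2$, and let $e\geq 2$ satisfy
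$H^1(S,(e-1)L)=H^1(S,(e-2)L)=0$.
\begin{itemize}
\item[(a)] If $e\sqrt{rL^2}>r+g-1$, then $D$ is nef for $r$ very general
points of a very general curve in $|eL|$.
\item[(b)] If $eL^2>\sqrt{rL^2}+2g-1$, then $D$ is nef for any $r$ of
the base points of a very general pencil in $|eL|$.
\end{itemize}
In both cases the Seshadri constant of $L$ is $\sqrt{L^2/r}$, and $D$
lies in $\partial\NE(X_p)\cap\partial Q(X_p)$.
\end{teo}

\begin{proof}
Take $a=u=1$, $q=\lceil dL^2\rceil-1$ and $\alpha=d-q/L^2$. A singular
integral curve has degree at least $3$, so $0<\alpha\leq 1/L^2<1$. As
$d\geq 1$, the triple is admissible. The vanishing hypothesis and the
Riemann--Roch theorem on $\Gamma$ give
$$\dim V_0(e)\geq eL^2+1-g,\qquad\dim V_1(e)\geq(e-1)L^2+1-g .$$
Moreover $V_0(e)\neq 0$, since $eL$ has no base points, and
$V_e(e)=\gc$.

(a) The hypothesis reads $edL^2>r+g-1$. The least exponents of the
non-zero elements of $V_0(e)$ take $\dim V_0(e)$ distinct values, none
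greater than $\lfloor(1-\alpha)eL^2\rfloor$. So some $f\in V_0(e)$ has
least exponent $j\leq g-\lceil\alpha eL^2\rceil$. Then
$$qe-j\geq\lceil edL^2\rceil-g\geq r .$$
Thus $\eta^{-qe}f(\eta)$ has a pole of order at least $r$ at the origin.
It takes a general value $c$ at $r$ or more distinct points of $\gc^*$,
with non-zero derivative. Hence the zero set of
$$G_1=f(z)-cw^e\in V(e)$$
meets $\Lambda=\{w=z^q\}$ transversally in at least $r$ points, and
Proposition \ref{crit}(a) applies.

(b) The hypothesis reads $(e-d)L^2>2g-1$. It implies that of (a), and
also that $r<e^2L^2$. After adding $\alpha eL^2$, the exponents of
$V_0(e)$ lie in $[0,eL^2]$ and those of $z^qV_1(e)$ lie in
$[dL^2,(d+e-1)L^2]$. Since $d\geq 1$, both spaces are contained in one
space of dimension at most
$$(d+e-1)L^2+1<(2e-1)L^2+2-2g\leq\dim V_0(e)+\dim V_1(e).$$
So there is a non-zero $f_1\in V_1(e)$ with $z^qf_1\in V_0(e)$. Then
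$$G_2=f_1(z)(w-z^q)\in V(e).$$
For general $c$ the points found in (a) avoid the zeros of $f_1$, so
$G_1$ and $G_2$ have independent differentials there. By Proposition
\ref{crit}(b), $D$ is nef outside countably many proper closed subsets
of $\cp(eL,r)$. This space is irreducible and has the same dimension as
$|eL|^2$. A very general pair of curves therefore avoids the images of
all these subsets, and the conclusion holds for every choice of $r$ base
points.
\end{proof}

\begin{rem}
Intersecting $D$ with the curve shows that $e\sqrt{rL^2}\geq r$ is
necessary in (a). So the bound is optimal up to an additive constant
that does not depend on $e$ or $r$.
\end{rem}

From now on $S=\gp^2$ and $H$ is a line. Theorem \ref{surface}, applied
to $3H$, gives the optimal result for curves whose degree is divisible
by $3$. For the other degrees we take $L=H$, $a=3$ and a nodal cubic
$\Gamma$. Then $d=\sqrt r$, the two conditions for admissibility become
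$3u\leq d$ and $q+9u\alpha=3d$, and
$$e\Delta=\{(j,t)\in\gr^2\mid t\geq 0,\ \
0\leq j+3\alpha(e-3t)\leq 3(e-3t)\}.$$
We want $e\Delta$ to contain two lattice points that differ by $(-q,u)$.
There is very little room, since $e-d$ can be of order $1/e$.

\begin{lem}\label{arith}
Let $r\geq 10$ be a non-square, and suppose that $e=\lceil d\rceil$ is
not divisible by $3$. Then there are an admissible triple
$(u,q,\alpha)$, with $\alpha$ irrational, and an integer $J$ such that
$(J,0)$ and $(J-q,u)$ belong to $e\Delta$.
\end{lem}

\begin{proof}
Put $\theta=e-d\in(0,1)$. We have
$$2ed=e^2+r-\theta^2,\qquad 2e\theta=e^2-r+\theta^2\geq 1+\theta^2 .$$
We first find a power $u$ of $3$ with $3u\leq d$, and an integer $N$
prime to $u$, such that
\begin{equation}\label{window}
0\leq N-3ed\leq 9u\theta .
\end{equation}

If $e^2+r$ is even, take $u=1$ and $N=3(e^2+r)/2$. Then
$N-3ed=3\theta^2/2$, and (\ref{window}) holds.

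If $e^2+r$ is odd, take $N=(3(e^2+r)+1)/2$, which is prime to $3$. Let
$u$ be the largest power of $3$ with $3u\leq d$. Then $9u>d$, so
$9u\geq e$. As $3\nmid e$, in fact $9u\geq e+1$. Therefore
$$0<N-3ed=\frac{1+3\theta^2}{2}\leq e\theta+\theta^2\leq 9u\theta .$$

In both cases $e$ is prime to $3u$. So we can write $N=eq+3uI$ with
integers $q,I$ and $3d-9u<q<3d$. Since $N$ is prime to $u$, so is $q$.
The number $\alpha=(3d-q)/(9u)$ is irrational and lies in $(0,1)$, and
$(u,q,\alpha)$ is admissible.

Put $J=3e-I$. Then $J+3e\alpha=3e-(N-3ed)/(3u)$, and (\ref{window})
gives
$$3d\leq J+3e\alpha\leq 3e .$$
Hence $(J,0)\in e\Delta$. Finally,
$$(J-q)+3\alpha(e-3u)=J+3e\alpha-3d$$
lies between $0$ and $3(e-d)\leq 3(e-3u)$. Hence $(J-q,u)\in e\Delta$.
\end{proof}

\begin{teo}\label{plane}
Let $r\geq 9$ and $e\geq 1$. Let $X$ be the blow-up of $\gp^2$ at $r$
very general points of a very general curve of degree $e$. Then the
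Seshadri constant of $H$ at these points is
$$\min\left\{\frac er,\frac1{\sqrt r}\right\}.$$
In particular, if $e\geq\sqrt r$, every plane curve satisfies
{\rm(\ref{nagata})} at these points, and $\sqrt r\,H-\sum E_i$ lies in
$\partial\NE(X)\cap\partial Q(X)$.
\end{teo}

\begin{proof}
Let $\tilde C=eH-\sum E_i$ be the strict transform of the curve. A nef
class has non-negative square and non-negative product with $\tilde C$.
So the Seshadri constant is at most the stated minimum.

If $e^2\leq r$, the class $(r/e)H-\sum E_i=\tilde C+(r/e-e)H$ has product
zero with the integral curve $\tilde C$, and non-negative product with
every other integral curve. It is therefore nef, which settles this case.

It remains to prove that $D$ is nef when $e^2>r$. Adding lines that
avoid the points, we see that a configuration occurring in $\cc(eH,r)$
also occurs in $\cc(e'H,r)$ for every $e'>e$. By Lemma \ref{irr}, it is
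enough to treat $e=\lceil\sqrt r\,\rceil$. If $r$ is a square, this was
done above. So assume that it is not.

If $3\mid e$, apply Theorem \ref{surface}(a) to the divisor $3H$, for
which $g=1$, and to its multiple by $e/3\geq 2$. The class $D$ is
unchanged, and the hypothesis is $e\sqrt r>r$, which holds.

If $3\nmid e$, take $(u,q,\alpha)$ and $J$ from Lemma \ref{arith}. For
$0\leq t<e/3$ the space $V_t(e)$ has dimension $3(e-3t)=\delta_t$. The
interval $[-\alpha\delta_t,(1-\alpha)\delta_t]$ has irrational
endpoints, so it contains exactly $\delta_t$ integers. By Proposition
\ref{limit}(a), $V_t(e)$ contains every monomial whose exponent is in
this interval. Taking $t=0$ and $t=u<e/3$, we get
$$G=z^{J-q}w^u-z^J=z^{J-q}(w^u-z^q)\in V(e).$$
This polynomial vanishes, with non-zero differential, at every point of
$\Lambda$. Proposition \ref{crit}(a) completes the proof.
\end{proof}

\begin{rem}
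The theorem determines the homogeneous part of the ample cone of $X$. By
the Nakai--Moishezon criterion, $kH-m\sum E_i$ is ample if and only if
$m>0$, $ke>rm$ and $k^2>rm^2$.
\end{rem}

\begin{rem}
For fifteen points on a quartic, Lemma \ref{arith} gives $G=w-z^{11}$.
For $99$ points on a curve of degree ten it gives $G=w^3-z^{29}$. In the
second example (\ref{window}) has no solution with $u=1$, so the freedom
to take larger $u$ is needed for the optimal bound.
\end{rem}

The last result concerns pencils, the other specialization mentioned in
the introduction. The rays obtained from pencils in \cite{mon} are
spanned by the class of a fibre. A very general pencil also gives
irrational rays.

\begin{teo}\label{pencil}
Let $X$ be the blow-up of $\gp^2$ at the $e^2$ base points of a very
general pencil of degree $e$. Let $B$ be any set of $r\geq 9$ of these
points, and assume that $e>\sqrt r+7/3$. Then
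$$D=\sqrt r\,H-\sum_{i\in B}E_i$$
is nef. It lies in $\partial\NE(X)\cap\partial Q(X)$, and
$K_X\cdot D>0$ if $r\geq 10$.
\end{teo}

\begin{proof}
Put $k=\lfloor e/3\rfloor$. Then $3k\geq e-2>\sqrt r+1/3$, so $k\geq 2$
and $9k>3\sqrt r+1$. By Theorem \ref{surface}(b), applied to $3H$ and
its multiple by $k$, the class $D$ is nef at some point of $\cp(3kH,r)$.
Add $e-3k$ general lines to each of the two curves. This gives a point
of $\cp(eH,r)$ with the same configuration.

By Lemma \ref{irr}, $D$ is nef at a very general point of $\cp(eH,r)$.
As in Theorem \ref{surface}(b), it is then nef for every choice of $r$
base points of a very general pencil, and so is its pull-back to $X$.
Finally, $D^2=0$ and $K_X\cdot D=r-3\sqrt r$.
\end{proof}

\end{document}
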